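\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{problem*}{Problem}
\DeclareMathOperator{\M}{M}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ad}{ad}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\mfp}{\mathfrak p}
\newcommand{\q}{\mathsf q}

\begin{document}
\title[Multilinear polynomials on matrices over PIDs]{Values of multilinear polynomials on matrices over principal ideal domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an integral form of the L'vov--Kaplansky conjecture for large matrices. Let $R$ be $\Z$, or any principal ideal domain with finite residue fields, and let $f$ be a multilinear polynomial over $R$ with coprime coefficients. Suppose that $f$ is a Lie polynomial, or satisfies a non-degeneracy condition which holds, for instance, if $f$ has degree at least three and contains every multilinear monomial. If $n$ is large in terms of the degree, then every matrix in $\M_n(R)$ which has admissible trace and is non-scalar modulo every prime is a value of $f$. Over semilocal principal ideal domains this holds for every $f$ with coprime coefficients.
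\end{abstract}
\maketitle

\section{Introduction}

Let $R$ be a commutative ring and let $f=\sum_{\sigma\in S_d}c_\sigma x_{\sigma(1)}\cdots x_{\sigma(d)}$ be a multilinear polynomial over $R$. Add up the coefficients in each class of cyclically equivalent monomials. The trace of any value of $f$ on $\M_n(R)$ lies in the ideal generated by these sums, and we call a matrix with this property \emph{admissible}. For $f=x_1x_2-x_2x_1$ the admissible matrices are those of trace zero. All of them are values of $f$ when $R$ is a field, by Shoda \cite{Shoda} and Albert and Muckenhoupt \cite{AM}, when $R=\Z$, by Laffey and Reams \cite{LR}, and when $R$ is any principal ideal ring, by Stasinski \cite{St1,St2}. For general $f$ the L'vov--Kaplansky conjecture \cite[Question~1.98]{Dn} predicts that the values on matrices over a field form a vector space. Over $\mathbb C$ it is known for $n=2$ \cite{KMR} and for $d=3$ \cite{DK,V1}, and Vitas \cite{V2} has recently proved it for all $n$ which are large in terms of $d$. His proof uses the Jordan form, roots of unity and division by determinants, and does not produce integral solutions. We know of no surjectivity theorem over $\Z$ beyond the cases which reduce directly to commutators.

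In this paper we prove such a theorem. Let $R$ be a principal ideal domain (PID) with finite residue fields, and suppose that the coefficients of $f$ are coprime. We show that there is an $N(d)$ such that, for $n\geq N(d)$, every admissible matrix in $\M_n(R)$ which is non-scalar modulo every maximal ideal is a value of $f$, provided that $f$ is a Lie polynomial or is non-degenerate in the sense of Definition~\ref{def:nondeg}. The second class contains every $f$ of degree $d\geq3$ in which all $d!$ monomials occur, and in particular the standard polynomials. Thus, for any multilinear Lie polynomial over $\Z$ of degree $d\geq 2$ with coprime coefficients, a trace zero matrix of size $n\geq N(d)$ is a value unless it is a multiple of a matrix congruent to a non-zero scalar modulo a prime divisor of $n$. This is not the whole integral analogue of the conjecture. That analogue is false at scalar matrices already for $x_1x_2+x_2x_1$, and over $\Z$ we leave open the degenerate polynomials which are not Lie polynomials.

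The paper is organised as follows. Once all variables but one are fixed, $f$ becomes a linear operator, whose determinant is studied in Section~\ref{sec:generic}. Section~\ref{sec:criterion} gives a criterion for a matrix over a PID to be a value of $f$. It takes the place of the criterion of Laffey and Reams for commutators, and uses block triangular substitutions. In Section~\ref{sec:fields} we show that its hypotheses can be met over every field. This already gives our first main result, Theorem~\ref{thm:semilocal}, which treats every $f$ with coprime coefficients over a semilocal PID.

The difficulty over $\Z$ is that the hypotheses must hold at all primes at once, whereas the determinants which occur cannot in general be made into units. In Section~\ref{sec:codim} we prove that, for non-degenerate $f$, the hypotheses fail only in codimension two. The idea is that any invariant hypersurface of bad substitutions contains a block triangular point whose defect is confined to two small blocks, and that such a defect is repaired by a bilinear form of large rank. Our second main result, Theorem~\ref{thm:main}, is deduced in Section~\ref{sec:main} by approximation. A degenerate Lie polynomial turns out to be a commutator of two smaller ones, and there Stasinski's theorem takes over. Section~\ref{sec:further} contains the counter-example and some open problems.

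We close with some related work. The question whether the image contains all trace zero matrices was raised over fields by Mesyan \cite{Me}; see \cite{BM} for a survey. Roy and Singh \cite{RS} study Engel maps over complete local principal ideal rings. The devices of using blocks of two coprime sizes, and of rescaling blocks to make the off-diagonal operators invertible, appear in \cite{V2}. Weighted cyclic shifts appear there and in \cite{DK}.

\subsection*{Notation and terminology}
Throughout, $R$ is a PID with field of fractions $F$. A matrix over $R$ is \emph{nowhere scalar} if it is non-scalar modulo every maximal ideal. Unless stated otherwise $f$ has coprime coefficients and degree $d=e+1\geq2$. We single out one variable $y$, call the others $x_1,\dots,x_e$, and write
\[
f=\sum_{p,q}c_{pq}\,p\,y\,q,\qquad \sum_{p,q}c_{pq}\,qp=\tau h .
\]
Here $p,q$ are words in the $x_j$, $\tau\in R$, and $h$ has coprime coefficients, except that $h=0$ if $\tau=0$. Then $\Tr f=\tau\Tr(y\,h(x))$, and $A$ is admissible if and only if $\Tr A\in(\tau)$.

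The letter $\kappa$ denotes a field which is an $R$-algebra. A \emph{tuple} is an $e$-tuple of square matrices of the same size. Data are \emph{generic} over a field if their entries are algebraically independent over it. \emph{Large} and \emph{bounded} always refer to bounds depending only on $d$.

Fix five large prime numbers, all greater than $2d$, let $\ell$ be the largest, and put $r_0=4\ell^4$. When working over $\kappa$ we choose four of them different from the characteristic, and put $k=\ell_1\ell_2$ and $k'=\ell_3\ell_4$. Finally, $V_1$ and $V_2$ are free modules of ranks $n_1=\lceil n/2\rceil$ and $n_2=\lfloor n/2\rfloor$, and matrices are written in blocks with respect to $V_1\oplus V_2$.

\section{Generic tuples}\label{sec:generic}

For tuples $a$ on $U$ and $b$ on $W$ define operators on $\Hom(W,U)$ and $\Hom(U,W)$, respectively, by
\[
L_{a,b}Y=\sum c_{pq}\,p(a)Yq(b),\qquad L^*_{a,b}Z=\sum c_{pq}\,q(b)Zp(a).
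\]
They are adjoint under the trace pairing, so over a field $K(a,b):=\ker L^*_{a,b}$ is the annihilator of the image of $L_{a,b}$. We call $a$ and $b$ \emph{disjoint} if both $L_{a,b}$ and $L_{b,a}$ are invertible. If $a$ and $b$ are block triangular with diagonal blocks $a_i$ and $b_j$, then $L_{a,b}$ is block triangular with diagonal blocks $L_{a_i,b_j}$.

For $S\subseteq\{1,\dots,e\}$ let $f_S$ consist of the terms of $f$ in which $p$ has letter set $S$, and let $L^S_{a,b}$ be the corresponding operator. It depends only on the $a_j$ with $j\in S$ and the $b_j$ with $j\notin S$.

\begin{lem}\label{lem:generic}
Let $a,b$ be jointly generic tuples over $\kappa$ of sizes greater than $2e$.
\begin{enumerate}
\item A non-zero multilinear polynomial in some of the $x_j$ is invertible at $a$. If $f_S\neq0$ over $\kappa$, then $L^S_{a,b}$ is invertible. The tuples $a$ and $b$ are disjoint.
\item Suppose that both sizes are $k$, or both are $k'$. If $S\neq T$ and $f_S,f_T\neq0$ over $\kappa$, then $(L^S_{a,b})^{-1}L^T_{a,b}$ has distinct eigenvalues.
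\end{enumerate}
\end{lem}
\begin{proof}
Specialise $a_j$ and $b_j$ to cyclic shifts by $m_j\in\{1,2\}$ places, with independent indeterminate weights, and put $m(S)=\sum_{j\in S}m_j$. A word with letter set $S$ becomes a weighted shift by $m(S)$, and each of its weights is a monomial which determines the word. This proves the first assertion. It also shows that $L^S$ sends the matrix unit $E_{rs}$ to a non-zero multiple of $E_{r+m(S),\,s-m(S^c)}$, so $L^S$ is invertible. If $b_j$ is multiplied by $t^{-1}$ for $j\in S$ and by $t$ for $j\notin S$, then $L^S$ is the leading term of $L$ in $t$. Hence $L$ is invertible too.

For (2), choose the $m_j$ so that $m(S)\neq m(T)$, and first take shifts of sizes $\ell_1$ and $\ell_2$. Then $(L^S)^{-1}L^T$ is a monomial matrix which adds $m(T)-m(S)$ to both indices. This permutation is a cycle of length $\ell_1\ell_2$, so the eigenvalues are distinct. Now let $a$ be a sum of $\ell_2$ copies of the first tuple and $b$ a sum of $\ell_1$ copies of the second. Choose $j$ lying in exactly one of $S$ and $T$, and multiply the $j$-th matrix in each copy by its own indeterminate. The spectra belonging to different pairs of copies are then disjoint. The size $k'$ is treated in the same way.
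\end{proof}

\begin{lem}\label{lem:corank}
Let $\kappa$ be algebraically closed and let $a,b$ both have size $k$, or both size $k'$. Let $D(a,b)$ be an irreducible factor of $\det L_{a,b}$ which vanishes on the diagonal $a=b$. Then $\dim K(a,b)=1$ at the generic point of $D=0$.
\end{lem}
\begin{proof}
It suffices to show that $D^2\nmid\det L$. If $D$ were homogeneous in each $b_j$, then on taking leading terms as above we would find that $D$ divides $\det L^S$ for some $S$ with $f_S\neq0$. But $\det L^S$ does not vanish on the diagonal, since it involves $a$ and $b$ through disjoint sets of indices.

Hence the Newton polytope of $D$, with respect to the degrees in $b_1,\dots,b_e$, has an edge. Give the $b_j$ real weights which select this edge and are orthogonal to no integer vector except those parallel to it. A line contains at most two vertices of the unit cube, so the initial form of $L$ is $L^S$ or $L^S+L^T$. Its determinant is non-zero, and is therefore the initial form of $\det L$. It is divisible by the initial form $D_0$ of $D$, so the second case occurs and the edge is parallel to $1_S-1_T$.

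Replace $b_j$ by $ub_j$, for an index $j$ lying in exactly one of $S$ and $T$. As a polynomial in $u$, the form $D_0$ has a non-zero root, while the non-zero roots of $\det(L^S+L^T)$ are simple by Lemma~\ref{lem:generic}. Thus $D_0^2\nmid\det(L^S+L^T)$, and so $D^2\nmid \det L$.
\end{proof}

\section{A criterion}\label{sec:criterion}

Fix tuples $a$ on $V_1$ and $b$ on $V_2$, and a map $Y\colon V_2\to V_1$. We consider the substitutions
\begin{equation}\label{eq:subst}
x_j=\begin{pmatrix}a_j&0\\ \delta_j&b_j\end{pmatrix},\qquad
y=\begin{pmatrix}y_{11}&Y\\ y_{21}&y_{22}\end{pmatrix},
\end{equation}
and put $z=(y_{11},y_{22},\delta)$. Multiplying out gives
\[
f_{12}=L_{a,b}Y,\qquad \bigl(f_{11},f_{22},\Tr(y\,h(x))\bigr)=\Lambda(z),\qquad f_{21}=L_{b,a}y_{21}+Q(z),
\]
where $\Lambda$ is linear and $Q$ is quadratic. We regard $\Lambda$ as a map to the free module $\mathcal M$ of triples $(A_{11},A_{22},t)$ with $\Tr A_{11}+\Tr A_{22}=\tau t$, where $t=0$ if $h=0$.

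Over a field, call $(Z_1,Z_2,\lambda)$ a \emph{null triple} if
\[
L^*_{a,a}Z_1+\lambda h(a)=0,\qquad L^*_{b,b}Z_2+\lambda h(b)=0,
\]
where $\lambda=0$ if $h=0$. The triples $(c,c,-c\tau)$ with $c$ scalar are null, and we call them \emph{trivial}. They form the annihilator of $\mathcal M$. Given a null triple, let $H(\delta)$ be the $(2,1)$ block of $L^*_{x,x}(Z_1\oplus Z_2)+\lambda h(x)$.

\begin{lem}\label{lem:dual}
Over a field, $\Lambda$ is surjective if and only if every null triple satisfying
\begin{equation}\label{eq:C}
\Tr(H(\delta)Y)=0\quad\text{for all }\delta
\end{equation}
is trivial. If $L^*_{a,b}\Delta+H(\delta)=0$, then $\Tr(H(\delta)Y)=-\Tr(\Delta\,L_{a,b}Y)$. For $\delta_j=Ta_j-b_jT$ one may take $\Delta=TZ_1-Z_2T$.
\end{lem}
\begin{proof}
For any $Z$ and $\lambda$ we have
\[
\Tr(Zf)+\lambda\Tr(y\,h(x))=\Tr\bigl((L^*_{x,x}Z+\lambda h(x))\,y\bigr).
\]
Taking $Z=Z_1\oplus Z_2$ gives the first assertion, and the second is adjointness. The equation for $\Delta$ says that $Z=\left(\begin{smallmatrix}Z_1&0\\ \Delta&Z_2\end{smallmatrix}\right)$ satisfies $L^*_{x,x}Z+\lambda h(x)=0$. The last assertion follows by conjugating $a\oplus b$ and $Z_1\oplus Z_2$ by $\left(\begin{smallmatrix}1&0\\T&1\end{smallmatrix}\right)$.
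\end{proof}

For $\psi\in K(b,a)$ let $\Pi_\psi$ be the polar bilinear form of the quadratic form $\Tr(\psi Q)$, and put
\[
M_\psi=\begin{pmatrix}\Pi_\psi&\Lambda^T\\ \Lambda&0\end{pmatrix},\qquad\text{so that}\quad
\rk M_\psi=2\rk\Lambda+\rk\bigl(\Pi_\psi|_{\ker\Lambda}\bigr).
\]

\begin{defn}\label{def:good}
A triple $(a,b,Y)$ over a field is \emph{good} if $\Lambda$ is surjective, $\dim K(b,a)\leq r_0$, and
\begin{equation}\label{eq:G}
\rk M_\psi\geq2\rk\mathcal M+2r_0+4
\end{equation}
for all non-zero $\psi\in K(b,a)$ over the algebraic closure.
\end{defn}

Each of the three conditions is open in the affine space of triples over $R$. For the last one this is because $\psi$ ranges over a projective space. If $L_{b,a}$ is invertible, only the first condition remains.

\begin{prop}\label{prop:criterion}
Let $(a,b,Y)$ be a triple over $R$ which is good modulo every maximal ideal. Suppose that $\det L_{b,a}\neq0$, and that $R/\mfp$ is finite for each maximal ideal $\mfp$ containing $\det L_{b,a}$. Then every admissible $A\in\M_n(R)$ with $A_{12}=L_{a,b}Y$ is a value of $f$.
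\end{prop}
\begin{proof}
Choose $t$ with $(A_{11},A_{22},t)\in\mathcal M$. The map $\Lambda$ is surjective over $R$, so the fibre over this point is a coset of the direct summand $\ker\Lambda$. We need a $z$ in this coset such that $A_{21}-Q(z)$ lies in the image of $L_{b,a}$. This is a condition on $z$ modulo $\det L_{b,a}$. By the Chinese remainder theorem and Hensel's lemma it is enough to find, modulo each $\mfp$ containing $\det L_{b,a}$, a non-singular solution of the equations
\[
\Tr\bigl(\psi(Q(z)-A_{21})\bigr)=0,\qquad\psi\in K(b,a).
\]
These are $r\leq r_0$ equations of degree at most two on an affine space of dimension $s$, say, over $\F_\q=R/\mfp$. Every non-trivial linear combination has polar rank at least $2r+4$. Its exponential sum therefore has absolute value at most $\q^{s-r-2}$, and its gradient vanishes at no more than $\q^{s-2r-4}$ points. So there are at least $\q^{s-r}-\q^{s-r-2}$ solutions, of which at most $\q^{s-r-4}$ are singular.
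\end{proof}

To apply the criterion we need to control the block $A_{12}$. Call a pair of vectors \emph{unimodular} if it is part of a basis.

\begin{lem}\label{lem:similar}
Let $n\geq4$ and let $A\in\M_n(R)$ be nowhere scalar. There is a $\mu\in R$ with the following property. For all unimodular pairs $v,v'\in V_1$ and $w,w'\in V_2^*$, the matrix $A$ is similar to one whose $(1,2)$ block is $vw+\mu v'w'$.
\end{lem}
\begin{proof}
By \cite[Theorem~5.6]{St1}, a non-scalar matrix of size at least three over a PID is similar to a matrix $(b_{ij})$ such that $b_{ij}=0$ for $j\geq i+2$, and such that $b_{12}$ divides all off-diagonal entries and all differences $b_{ii}-b_{jj}$. In our case $b_{12}$ is a unit. Let $V_2$ be spanned by the second basis vector and the last $n_2-1$ basis vectors, and $V_1$ by the others. The $(1,2)$ block then has at most two non-zero columns and contains a unit. So its Smith normal form has diagonal $(1,\mu,0,\dots,0)$, and it remains to conjugate by an element of $\GL(V_1)\times\GL(V_2)$.
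\end{proof}

\section{Values over fields and semilocal rings}\label{sec:fields}

A \emph{block} is a tuple of size $k$ or $k'$ together with a vector (a block on \emph{side 1}) or a covector (a block on \emph{side 2}). For a pair of disjoint blocks $(a,v)$, $(b,w)$ and a null triple, put
\[
\Delta(\delta)=-(L^*_{a,b})^{-1}H(\delta).
\]
If $L_{a,b}Y=vw$, then condition \eqref{eq:C} reads $w\Delta(\delta)v=0$ for all $\delta$. By Lemma~\ref{lem:dual} it implies
\begin{equation}\label{eq:cob}
Z_1vw=vwZ_2 .
\end{equation}

\begin{lem}\label{lem:rigid}
Let $E$ be an extension of $\kappa$, and let $(a,v)$ and $(b,w)$ be blocks of the same size, jointly generic over $E$. Let $(Z_1,Z_2,\lambda)$ be a null triple with $Z_1$ defined over $E(a,v)$, $Z_2$ defined over $E(b,w)$, and $\lambda\in E$. If $w\Delta(\delta)v=0$ for all $\delta$, then the triple is trivial.
\end{lem}
\begin{proof}
We may assume that $E$ is algebraically closed. For constant $\delta$, regard $\Delta(\delta)$ as a rational function of $(a,v,b,w)$. We claim that it is regular at the generic point of the locus $a=b$.

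The denominators of $Z_1$ and $Z_2$ do not vanish there. So a polar divisor containing this locus is given by a factor $D$ as in Lemma~\ref{lem:corank}. Such a $D$ involves both $a$ and $b$, so $H(\delta)$ is regular along it. The leading polar coefficient of $\Delta(\delta)$ therefore lies in $K(a,b)$, which along $D$ is spanned by one matrix $\psi$ independent of $v$ and $w$. As $w\psi v\neq0$, the function $w\Delta(\delta)v$ would have a pole. This proves the claim.

Now $\Delta$ is linear in $\delta$, and $\Delta(a-b)=Z_1-Z_2$ by Lemma~\ref{lem:dual} with $T=1$. Putting $b=a$ gives $Z_1(a,v)=Z_2(a,w)$. Hence $Z_1$ and $Z_2$ are the values at $a$ and at $b$ of one function, which does not depend on $v$ or $w$. By \eqref{eq:cob} the generic vector $v$ is an eigenvector of $Z_1$, so this function is a scalar $c(a)$, and $c(a)=c(b)$. Thus $c\in E$. Finally $(c\tau+\lambda)h(a)=0$, so $\lambda=-c\tau$ by Lemma~\ref{lem:generic}.
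\end{proof}

Consider a family of pairwise disjoint blocks $(a_i,v_i)$ and $(b_j,w_j)$. Let $(a,v)$ and $(b,w)$ be the direct sums on the two sides, and let $L_{a,b}Y=vw$. A null triple is then block diagonal, of the form $((Z_i),(Z'_j),\lambda)$. Condition \eqref{eq:C} splits into the corresponding conditions $C_{ij}$ on $(Z_i,Z'_j,\lambda)$, one for each pair of blocks on opposite sides.

\begin{prop}\label{prop:generic}
There is a bounded $m_0$ such that the following hold for jointly generic blocks.
\begin{enumerate}
\item If $Z_i\in K(a_i,a_i)$ and $(Z_i,0,0)$ satisfies $C_{ij}$ for $m_0$ blocks $(b_j,w_j)$ of the same size as $a_i$, then $Z_i=0$. The same holds with the two sides interchanged.
\item If each side has at least $m_0$ blocks of each size, then $\Lambda$ is surjective.
\end{enumerate}
\end{prop}
\begin{proof}
Suppose first that all blocks have size $k$. For (1), let $N_m\subseteq K(a_i,a_i)$ be the subspace cut out by the first $m$ conditions. Then $N_m=N_{m+1}$ for some $m\leq k^2$. Let $E$ be the field generated by the first $m$ blocks on side 2. The space $N_m$ has a basis over $E(a_i,v_i)$, and Lemma~\ref{lem:rigid}, applied with the block $(b_{m+1},w_{m+1})$, shows that $N_m=0$. The other side is treated in the same way.

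For (2), let $\mathcal Z_m$ be the space of null triples satisfying all the $C_{ij}$, for $m$ blocks on each side. By (1), the restriction map $\mathcal Z_{m+1}\to\mathcal Z_m$ is injective for $m\geq k^2$. As $\dim\mathcal Z_{k^2}\leq2k^4+1$, it is bijective for some bounded $m\geq k^2$. Let $E$ now be generated by the first $m$ blocks on both sides, and extend an element of $\mathcal Z_m$ defined over $E$ to $\mathcal Z_{m+1}$.

By (1), the new component $Z_{m+1}$ is the unique solution of a linear system involving only $E$ and $(a_{m+1},v_{m+1})$. So it is defined over $E(a_{m+1},v_{m+1})$, and similarly for $Z'_{m+1}$. By Lemma~\ref{lem:rigid}, $(Z_{m+1},Z'_{m+1},\lambda)$ is trivial. By linearity this holds for every element of $\mathcal Z_{m+1}$, and by symmetry it holds for every pair of indices. Hence $\mathcal Z_{m+1}$ consists of trivial triples. By (1) the same is true for any larger number of blocks on each side.

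All this applies equally to the size $k'$. In a family with both sizes, the two resulting scalars agree by \eqref{eq:cob}.
\end{proof}

\begin{prop}\label{prop:local}
Let $n$ be large. Over every field $\kappa$ there are disjoint tuples $a$ on $V_1$ and $b$ on $V_2$, and linearly independent pairs $v,v'\in V_1$ and $w,w'\in V_2^*$, such that $\bigl(a,b,L_{a,b}^{-1}(vw+\mu v'w')\bigr)$ is good for all $\mu\in\kappa$.
\end{prop}
\begin{proof}
Consider a family of blocks over $\bar\kappa$ with non-zero vectors and covectors, and a subfamily, the \emph{base}, with $m_0$ blocks of each size on each side. We impose three kinds of conditions:
\begin{itemize}
\item distinct blocks are disjoint;
\item the base satisfies Proposition~\ref{prop:generic}(2);
\item each further block satisfies Proposition~\ref{prop:generic}(1) with respect to the base.
\end{itemize}
Each condition follows from the non-vanishing of a non-zero polynomial over $\kappa$, of bounded degree, in a bounded number of blocks. Together they imply that $\Lambda$ is surjective, and only those $C_{ij}$ which involve a block of the base are used. So we may take for $v'$ and $w'$ any non-zero elements supported outside the base. If $\kappa$ is infinite, this finishes the proof.

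Let $\kappa=\F_\q$, with Frobenius map $\sigma$. Write each of $n_1,n_2$ as a sum of $m_0+1$ terms $ks_\nu$ and $m_0+1$ terms $k's_\nu$, where all the $s_\nu$ lie between $s$ and $2s$ for some large $s$. For each term we choose a block $\gamma_\nu$ of the corresponding size over $\F_{\q^{s_\nu}}$ and restrict scalars to $\kappa$. Over $\bar\kappa$ this gives the family of all conjugates $\sigma^i\gamma_\nu$. The base consists of $m_0$ of the $\gamma_\nu$ of each size on each side, and $v',w'$ will be supported on the remaining terms.

Apart from the disjointness of two conjugates of the same $\gamma_\nu$, there are $O(s^2)$ conditions, and each involves at most one conjugate of each coordinate. Fix $S$ with $f_S\neq0$ over $\kappa$, and add the conditions that $L^S_{\sigma^i\gamma_\nu,\gamma_\nu}$ be invertible, which are of the same kind. Choose the coordinates one at a time, so that none of the polynomials becomes identically zero. Only $O(s^2)$ of at least $\q^s$ values are excluded at each step.

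Finally, multiply the $j$-th matrix of $\gamma_\nu$ by $\theta$ for $j\in S$ and by $\theta^{-1}$ for $j\notin S$, where $\theta\in\F_{\q^{s_\nu}}^\times$. Up to a power of $\theta$, the determinant of $L_{\sigma^i\gamma_\nu,\gamma_\nu}$ becomes a Laurent polynomial of bounded degree in $\theta^{\q^i-1}$. It is non-zero, since its leading coefficient is $\det L^S_{\sigma^i\gamma_\nu,\gamma_\nu}$. For $0<i<s_\nu$, the map $\theta\mapsto\theta^{\q^i-1}$ has fibres of size less than $\q^{s_\nu/2}$. Hence all but $O(s\q^{s_\nu/2}+s^2)$ values of $\theta$ make the conjugates of $\gamma_\nu$ pairwise disjoint and preserve the earlier conditions. We do this for each $\nu$ in turn.
\end{proof}

\begin{thm}\label{thm:semilocal}
There is an $N(d)$ with the following property. Let $R$ be a semilocal PID, for example a field, and let $f$ be any multilinear polynomial of degree $d$ over $R$ with coprime coefficients. If $n\geq N(d)$, then every admissible nowhere scalar matrix in $\M_n(R)$ is a value of $f$.
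\end{thm}
\begin{proof}
Lift the data of Proposition~\ref{prop:local} from the residue fields to $R$ by the Chinese remainder theorem. Then $L_{a,b}$ and $L_{b,a}$ are invertible over $R$, and the two pairs are unimodular. Apply Lemma~\ref{lem:similar} and Proposition~\ref{prop:criterion}.
\end{proof}

\section{Degenerations in codimension one}\label{sec:codim}

Let $Py$ be the sum of the terms of $f$ which end with $y$, and let $yP'$ be the sum of those which begin with $y$.

\begin{defn}\label{def:nondeg}
We call $f$ \emph{non-degenerate} if, for some choice of the variable $y$, both $P$ and $P'$ are non-zero, and $f$ cannot be written over $F$ as $ug+g'u'$, where $u$ and $u'$ are multilinear polynomials of positive degree which do not involve $y$.
\end{defn}

In such an expression $u$ is a left factor of $P$ and $u'$ is a right factor of $P'$. If all $d!$ monomials occur in $f$, this forces $u$ and $u'$ to involve every $x_j$, so that $y$ is first or last in every monomial. Hence these polynomials are non-degenerate when $d\geq3$.

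In this section $f$ is non-degenerate, $F$ is infinite, and we work over extensions of $F$. Any tuple $\gamma$ is disjoint from a block $b$ which is generic over the field of definition of $\gamma$. Indeed, the leading terms in $t$ of $L_{\gamma,tb}$ and $L_{tb,\gamma}$ are $Y\mapsto YP'(b)$ and $Y\mapsto P(b)Y$.

Let $(a^\circ,v)$ on $U$ and $(b^\circ,w)$ on $W$ be direct sums of blocks, let $\gamma$ be a tuple on $\Gamma$, and suppose that $a^\circ,\gamma,b^\circ$ are pairwise disjoint. On $U\oplus\Gamma\oplus W$ consider
\begin{equation}\label{eq:three}
x=\begin{pmatrix}a^\circ&0&0\\ \eta&\gamma&0\\ 0&\xi&b^\circ\end{pmatrix}.
\end{equation}
Each $Z\in\End(\Gamma)$ extends uniquely to a lower triangular matrix $\tilde Z$ with diagonal $(0,Z,0)$ such that the off-diagonal blocks of $L^*_{x,x}\tilde Z$ vanish. If $Z\in K(\gamma,\gamma)$, then $\tilde Z\in K(x,x)$. Put
\[
B_Z(\xi,\eta)=w\tilde Z_{31}v .
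\]
This is linear in each of $Z$, $\xi$ and $\eta$.

We shall use two facts about the free algebra $F\langle x\rangle$ and its universal skew field of fractions. The rank of a polynomial matrix over this skew field is the least $r$ for which the matrix factors through $F\langle x\rangle^r$ \cite{Cohn}. Moreover, a square polynomial matrix of bounded size and degree which is invertible over this skew field is invertible at generic matrices of every large size. This follows by linearisation from the theorem of Derksen and Makam \cite{DM}, which says that an $s\times s$ linear matrix of full rank is invertible at generic matrices of every size at least $s$. We take our five primes large enough for this to apply below.

\begin{lem}\label{lem:rank}
Put $\rho=2r_0+2$. There is a bounded $m$ with the following property. Suppose that $a^\circ$ and $b^\circ$ each contain $m$ blocks of size $k$, and that these $2m$ blocks are jointly generic over the field of definition of $\gamma$. Then $B_Z$ has rank at least $\rho$ for every non-zero $Z\in\End(\Gamma)$.
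\end{lem}
\begin{proof}
By restricting $\xi$ and $\eta$ we may discard the other blocks. The conclusion is an open condition on the data, and replacing $\gamma$ by $\varepsilon\gamma$ has the same effect as dividing $a^\circ$ and $b^\circ$ by $\varepsilon$. It is therefore enough to find one example with $\gamma=0$. In that case $B_Z=Z\otimes B$, where $B$ is the form for $\dim\Gamma=1$ and $Z=1$. We compute $B$, writing $a,b$ for $a^\circ,b^\circ$.

For polynomials $p$ and $q$ put
\[
\hat p=p(x)_{21}+\tilde Z_{21}\,p(a),\qquad \hat q=q(x)_{32}+q(b)\tilde Z_{32}.
\]
The equations in positions $(2,1)$ and $(3,2)$ say that $\hat p=0$ for $p=P$ and $\hat q=0$ for $q=P'$. The equation in position $(3,1)$ says that
\[
\tilde Z_{31}=\tilde Z_{32}\tilde Z_{21}-(L^*_{a,b})^{-1}G,\qquad G=\sum c_{pq}\,\hat q\,\hat p .
\]
The first summand contributes a form of rank at most one to $B$.

We claim that $G\neq0$ when $a$ and $b$ are generic of size $k$. Define $\partial_j$ by $p=p(0)+\sum_jx_j\partial_jp$. Then $p(x)_{21}=\sum_j\eta_j(\partial_jp)(a)$, so $\hat p$ vanishes for all $\eta$ if and only if
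\begin{equation}\label{eq:ker}
(\partial_jp)(a)=(\partial_jP)(a)P(a)^{-1}p(a)\quad\text{for all }j.
\end{equation}
Let $p$ be a combination of words without repeated letters which satisfies \eqref{eq:ker}. By scaling, each multihomogeneous component of $p$ satisfies \eqref{eq:ker}, and so $p(0)=0$. The matrices $\left(\begin{smallmatrix}P&p\\ \partial_jP&\partial_jp\end{smallmatrix}\right)$ are singular at $a$, and hence over the universal skew field. So the matrix with rows $(\partial_jP,\partial_jp)$ has rank one, and factors as a column $(g_j)$ times a row. Thus $\sum x_jg_j$ is a common left factor of $P$ and $p$, of positive degree.

The left factors of the multilinear polynomial $P$ are multilinear and totally ordered by divisibility. Let $u$ be the smallest one of positive degree. We have shown that $\hat p=0$ implies $p\in uF\langle x\rangle$. Symmetrically, $\hat q=0$ implies $q\in F\langle x\rangle u'$, where $u'$ is the smallest right factor of $P'$ of positive degree. Now $\hat p$ depends only on $(a,\eta)$, and $\hat q$ only on $(b,\xi)$. So if $G=0$, then
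\[
\sum c_{pq}\,p\otimes q\in uF\langle x\rangle\otimes F\langle x\rangle+F\langle x\rangle\otimes F\langle x\rangle u'.
\]
This means that $f=ug+g'u'$, a contradiction. The claim follows.

Replace $b$ by $tb$. For a word $q$, the vector $\hat q$ is homogeneous of degree $|q|-1$ in $t$. The terms of $G$ with $q=1$ add up to zero, and so do those with $p=1$. Hence $G(t)$ is a polynomial of degree at most $e-2$. The operator $L^*_{a,tb}$ is a polynomial of degree $e$ whose constant and leading coefficients are invertible. For suitable $v,w,\xi,\eta$ the rational function
\[
\phi(t)=w\,(L^*_{a,tb})^{-1}G(t)\,v
\]
is therefore non-zero, regular at $0$, and zero at $\infty$. So it has a pole at a finite non-zero point.

Now take the blocks $(s_ia,v)$ and $(t_jb,w)$ for $1\leq i,j\leq m$, with generic scalars $s_i,t_j$. Up to a form of rank at most one, $-B$ contains the matrix $(s_i^{-2}\phi(t_j/s_i))$. This matrix is non-singular, because the functions $\phi(t/s_i)$ have disjoint non-empty sets of poles and so are linearly independent. Thus $m=\rho+1$ will do.
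\end{proof}

We use the lemma through the following dimension count.

\medskip\noindent$(*)$\quad Suppose that a space of bilinear forms has dimension at most $r_0$, and that its non-zero members have rank greater than $r_0$. Then, for all $\eta$ outside a closed set of codimension at least two, $B(\,\cdot\,,\eta)\neq0$ for every non-zero member $B$. The same holds for the other argument.
\medskip

Fix $\mu\in R$. Let $\mathcal T$ be the scheme over $R$ of all $(a,b,v,v',w,w',Y)$ such that
\[
L_{a,b}Y=vw+\mu v'w',\qquad\text{and }\psi\mapsto\psi v\text{ is injective on }K(a,b).
\]
The second condition says that the linear map $(w,Y)\mapsto L_{a,b}Y-vw$ is surjective. So $\mathcal T$ is an affine space bundle over an open subset of the affine space with coordinates $(a,b,v,v',w')$. Let $\mathcal O\subseteq\mathcal T$ be the open subset where $(a,b,Y)$ is good and both pairs $v,v'$ and $w,w'$ are linearly independent. Its image $\mathcal U$ in the space of pairs $(a,b)$ is open.

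\begin{prop}\label{prop:codim}
For large $n$, the complement of $\mathcal U$ has codimension at least two over $F$.
\end{prop}
\begin{proof}
The set $\mathcal U$ is stable under $\GL(V_1)\times\GL(V_2)$ and under scaling. If the assertion fails, then $\mathcal U$ is disjoint from the zero set of an invariant homogeneous polynomial $D(a,b)$ of positive degree over $\bar F$. We construct a point of $\mathcal U$ at which $D$ vanishes.

\emph{Step 1: confining the defect.} Consider the linear space of block diagonal pairs $(a,b)$, with a large number of blocks of each size on each side. Since $D(0)=0$, the polynomial $D$ vanishes on an irreducible hypersurface in this space. Take the generic point of this hypersurface, and let $I$ be the set of blocks which occur in its equation. Any collection of blocks not containing all of $I$ is jointly generic.

If $|I|\leq2$, let $\gamma$ be the sum of the blocks in $I$. Otherwise let $\gamma$ be one block in $I$. In both cases the other blocks are jointly generic and disjoint from $\gamma$, and all but at most one of them are jointly generic over the field of definition of $\gamma$. Give them generic vectors and covectors, and denote their sums by $(a^\circ,v)$ on $U$ and $(b^\circ,w)$ on $W$. Write $\gamma=\alpha\oplus\beta$ according to the two sides, so that
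\[
V_1=U\oplus\Gamma_\alpha,\qquad V_2=\Gamma_\beta\oplus W,\qquad\dim\End(\Gamma)\leq r_0 .
\]
One of $\Gamma_\alpha,\Gamma_\beta$ may be zero. In \eqref{eq:three} write $\eta=(\eta_\alpha,\eta_\beta)$ and $\xi=(\xi_\alpha,\xi_\beta)$. Then \eqref{eq:three} has the form \eqref{eq:subst}, with
\[
a=\begin{pmatrix}a^\circ&0\\ \eta_\alpha&\alpha\end{pmatrix},\qquad
b=\begin{pmatrix}\beta&0\\ \xi_\beta&b^\circ\end{pmatrix},
\]
and with $\delta$ made up of $\xi_\alpha$ and $\eta_\beta$. As $D$ is invariant, it vanishes at all these pairs $(a,b)$. If $Z$ maps $\Gamma_i$ to $\Gamma_j$, where $i,j\in\{\alpha,\beta\}$, then $B_Z$ depends only on $(\xi_j,\eta_i)$.

\emph{Step 2: the choice of $\eta_\alpha$, $\xi_\beta$ and $Y$.} Divide the blocks of $b^\circ$ into $r_0+1$ groups, to each of which Lemma~\ref{lem:rank} applies. Correspondingly $B_Z=\sum_gB_Z^{(g)}$. Take $\eta_\alpha$ generic. By $(*)$,
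\begin{equation}\label{eq:sepa}
B_Z(\,\cdot\,,\eta_\alpha)\neq0\quad\text{for all non-zero }Z\in K(\alpha,\alpha).
\end{equation}
Also by $(*)$, for each $g$ the functional $\psi\mapsto B_\psi^{(g)}(\xi_\beta,\eta_\alpha)$ on $K(\alpha,\beta)$ can be prescribed arbitrarily by choosing the $g$-th component of $\xi_\beta$. Take $\xi_\beta$ generic in the subspace where these $r_0+1$ functionals add up to zero. They then span $K(\alpha,\beta)^*$. The subspace has codimension at most $r_0$, and $\rho-r_0>r_0$, so $(*)$ gives
\begin{equation}\label{eq:sepb}
B_Z(\xi_\beta,\,\cdot\,)\neq0\quad\text{for all non-zero }Z\in K(\beta,\beta).
\end{equation}

The only diagonal block of $L_{a,b}$ which can be singular is $L_{\alpha,\beta}$. Hence $K(a,b)$ consists of the extensions $\tilde\psi$, formed with $\delta=0$, of the elements $\psi\in K(\alpha,\beta)$. Similarly $\dim K(b,a)\leq r_0$. We have $w\tilde\psi v=B_\psi(\xi_\beta,\eta_\alpha)=0$, so $vw=L_{a,b}Y$ for some $Y$. If $\tilde\psi v=0$, then all the $B_\psi^{(g)}(\xi_\beta,\eta_\alpha)$ vanish, so $\psi=0$. Putting $v'=w'=0$ we obtain a point of $\mathcal T$. The component $Y^\circ\colon W\to U$ of $Y$ satisfies $L_{a^\circ,b^\circ}Y^\circ=vw$.

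\emph{Step 3: $\Lambda$ is surjective.} Let $(Z_1,Z_2,\lambda)$ be a null triple satisfying \eqref{eq:C}. By disjointness $Z_1$ and $Z_2$ are lower triangular. For $\delta$ supported in $\Hom(U,W)$, condition \eqref{eq:C} involves only $\lambda$ and the diagonal blocks on $U$ and $W$, and is the condition for $(a^\circ,b^\circ,Y^\circ)$. By Proposition~\ref{prop:generic} we may subtract a trivial triple and assume that $\lambda$ and these two blocks vanish.

The remaining diagonal blocks are elements $Z_\alpha\in K(\alpha,\alpha)$ and $Z_\beta\in K(\beta,\beta)$, and they determine $Z_1$ and $Z_2$. Let $\delta=(\xi_\alpha,\eta_\beta)$. The extension of $Z_\alpha\oplus Z_\beta$ has diagonal blocks $Z_1$ and $Z_2$, so it provides a matrix $\Delta$ as in Lemma~\ref{lem:dual}. Thus
\[
B_{Z_\alpha}(\xi_\alpha,\eta_\alpha)+B_{Z_\beta}(\xi_\beta,\eta_\beta)=0\quad\text{for all }\xi_\alpha,\eta_\beta .
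\]
By \eqref{eq:sepa} and \eqref{eq:sepb}, both $Z_\alpha$ and $Z_\beta$ are zero.

\emph{Step 4: condition \eqref{eq:G}.} Conjugate by the matrix which is $\varepsilon$ on $\Gamma_\alpha$, $\varepsilon^{-1}$ on $\Gamma_\beta$ and $1$ elsewhere, and let $\varepsilon\to0$. The triple $(a,b,Y)$ tends to $(a^\circ\oplus\alpha,\beta\oplus b^\circ,Y^\circ)$. Since \eqref{eq:G} is open and invariant, it suffices to verify it at this limit.

There $K(b,a)=K(\beta,\alpha)$, and the first part of Step~3 shows that $\Lambda$ has corank at most $r_0$. For $\delta=(\xi_\alpha,\eta_\beta)$, the element $\Lambda(0,0,\delta)$ lies in $\Hom(\Gamma_\alpha,U)\oplus\Hom(W,\Gamma_\beta)$. On these two spaces $L_{a,a}$ and $L_{b,b}$ are invertible. So we may choose $y_{11}$ and $y_{22}$ in them, depending linearly on $\delta$, such that $z\in\ker\Lambda$. For $\psi\in K(\beta,\alpha)$ we have $\tilde\psi\in K(x,x)$, and hence
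\[
0=\Tr(\tilde\psi f)=\Tr(\psi Q(z))+B_\psi(\xi_\alpha,\eta_\beta).
\]
If $\psi\neq0$, it follows that $\Pi_\psi$ has rank at least $2\rho$ on $\ker\Lambda$. Therefore
\[
\rk M_\psi\geq2(\rk\mathcal M-r_0)+2\rho=2\rk\mathcal M+2r_0+4 .
\]

We have shown that $(a,b,Y)$ is good. The fibre of $\mathcal T$ over $(a,b)$ is irreducible. Both pairs are linearly independent at its generic point, because $w$ is subject to at most $r_0$ linear conditions. So the fibre meets $\mathcal O$, and $(a,b)\in\mathcal U$.
\end{proof}

\begin{prop}\label{prop:codim2}
Let $n$ be large. For $(a,b)$ in a dense open set over $F$, the tuples $a$ and $b$ are disjoint, and the fibre of $\mathcal O$ over $(a,b)$, regarded as an open subset of the space of all $(v,v',w,w')$, has a complement of codimension at least two.
\end{prop}
\begin{proof}
Linear independence fails in codimension at least two, so only the surjectivity of $\Lambda$ is in question. By Proposition~\ref{prop:generic} it holds generically. Suppose that, where $a$ and $b$ are disjoint, it fails on an irreducible hypersurface $D(a,b,v,v',w,w')=0$ such that $D$ involves $(v,v')$ or $(w,w')$. We treat the first case; the second is symmetric. Then $D$ transforms under $\GL(V_1)$ by a character, and this character is a non-zero power of the determinant, as one sees from the action of the centre.

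Use the set-up of the previous proof, with all blocks generic, $\gamma=\alpha$ a single block on side 1, and $v'=w'=0$. The point with $\eta_\alpha=0$ is fixed by the scalars acting on $\Gamma_\alpha$, so $D$ vanishes there. Hence $D$ vanishes on a hypersurface in the space of all $\eta_\alpha$. But by Step~3 the map $\Lambda$ is surjective whenever \eqref{eq:sepa} holds, and by $(*)$ this fails only in codimension at least two. This is a contradiction.
\end{proof}

\section{Proof of the main result}\label{sec:main}

We first prove two lemmas. The first is a form of strong approximation which is well known over number fields. Note that an infinite PID has only finitely many maximal ideals of index at most a given number. Indeed, for a suitable $j>1$ they all contain $r^j-r$ for every $r\in R$, and $r$ can be chosen so that this element is non-zero.

\begin{lem}\label{lem:approx}
Let $R$ be an infinite PID with finite residue fields. Let $\mathcal V\subseteq\mathbb A^m_R$ be open, with a complement of codimension at least two over $F$. Let $\Sigma$ be a finite set of maximal ideals such that $\mathcal V(R/\mfp)\neq\varnothing$ for all $\mfp\notin\Sigma$. Prescribe a congruence class in $R^m$ modulo a power of each $\mfp\in\Sigma$. Then a Zariski dense set of points of $R^m$ satisfy these congruences and lie in $\mathcal V$ modulo every $\mfp\notin\Sigma$.
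\end{lem}
\begin{proof}
Let $C$ be the complement of $\mathcal V$, and let $\phi$ be a non-zero polynomial over $R$ vanishing on $C$. Choose a non-zero $u\in R^m$ at which the top degree form of $\phi$ takes a non-zero value. Add to $\Sigma$ the finitely many $\mfp$ which contain this value or have index at most $\deg\phi$, and for each new $\mfp$ prescribe a point of $\mathcal V(R/\mfp)$. Let $M\in R$ generate the product of the moduli.

The projection of $C_F$ along $u$ is not dense. So for a Zariski dense set of points $z_0$ satisfying the congruences, the line $z_0+tMu$ misses $C_F$. Such a line meets $C$ modulo only finitely many $\mfp$. For $\mfp\notin\Sigma$, the restriction of $\phi$ to the line is a non-zero function on $R/\mfp$. By the Chinese remainder theorem, infinitely many $t\in R$ give a point with the required properties.
\end{proof}

\begin{lem}\label{lem:lie}
Let $f$ be a multilinear Lie polynomial of degree at least two with coprime coefficients. Either $f$ is non-degenerate, or $f=[u,g]$, where $u$ and $g$ are multilinear Lie polynomials in disjoint sets of variables, each with coprime coefficients.
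\end{lem}
\begin{proof}
We have $f=P(\ad x_1,\dots,\ad x_e)(y)$, that is, $f=\sum P_{(1)}\,y\,P_{(2)}^*$. Here $P\mapsto\sum P_{(1)}\otimes P_{(2)}$ is the coproduct for which the $x_j$ are primitive, and $*$ is the antipode. In particular $P\neq0$ and $P'=P^*\neq 0$.

Write $P=uP_1$, where $u$ is the smallest left factor of positive degree, and $u$ and $P_1$ have coprime coefficients. Let $I$ be the letter set of $u$. If $f$ is degenerate, then $f=ug_1+g_2u^*$ for some $g_1,g_2$. Hence $f_S=0$ unless $S$ contains $I$ or is disjoint from $I$.

Take $S=T\cup I^c$ with $\varnothing\neq T\subsetneq I$. Then $f_S$ corresponds to the product of $P_1\otimes1$ with the component of $\sum u_{(1)}\otimes u_{(2)}$ whose left letter set is $T$. So all these components vanish, and $u$ is a primitive element. The primitive elements form the free Lie algebra, or the free restricted Lie algebra in positive characteristic. As $u$ is multilinear, it is a Lie polynomial, and $u(\ad x)=\ad u$. Therefore $f=[u,P_1(\ad x)(y)]$.
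\end{proof}

\begin{thm}\label{thm:main}
There is an $N(d)$ with the following property. Let $R$ be a PID with finite residue fields. Let $f$ be a multilinear polynomial of degree $d$ over $R$ with coprime coefficients, which is non-degenerate or is a Lie polynomial. If $n\geq N(d)$, then every admissible nowhere scalar matrix $A\in\M_n(R)$ is a value of $f$.
\end{thm}
\begin{proof}
By Theorem~\ref{thm:semilocal} we may assume that $R$ is infinite. Suppose first that $f$ is non-degenerate. Take $\mu$ from Lemma~\ref{lem:similar}, and form $\mathcal T$, $\mathcal O$ and $\mathcal U$.

The open sets $\mathcal U$ and $\mathcal O$, and the image of $\mathcal O$ in the base of the bundle $\mathcal T$, are each defined by finitely many polynomials over $R$. Also $\mathcal U$ is non-empty over $F$. A non-zero polynomial does not vanish identically on a field whose cardinality exceeds its degree. Hence there is a finite set $\Sigma_0$ of maximal ideals such that, for $\mfp\notin\Sigma_0$, the set $\mathcal U(R/\mfp)$ is non-empty and each of its points lifts to $\mathcal O(R/\mfp)$. For $\mfp\in\Sigma_0$, Proposition~\ref{prop:local} provides a point of $\mathcal O(R/\mfp)$.

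By Proposition~\ref{prop:codim} and Lemma~\ref{lem:approx}, there is a pair $(a,b)$ over $R$ whose reduction modulo \emph{every} maximal ideal $\mfp$ lifts to $\mathcal O(R/\mfp)$. We may take it in the dense open set of Proposition~\ref{prop:codim2}. Let $\Sigma_1$ be the finite set of maximal ideals containing $\det L_{a,b}\det L_{b,a}$.

For $\mfp\in\Sigma_1$ choose a point of $\mathcal O(R/\mfp)$ above $(a,b)$. Since $\mathcal T$ is an affine space bundle, this point lifts to a point of $\mathcal T$ above $(a,b)$ over the local ring $R_\mfp$. If $(v,v',w,w')$ is sufficiently close $\mfp$-adically to this lift, then
\[
Y=L_{a,b}^{-1}(vw+\mu v'w')
\]
is integral at $\mfp$, and we obtain the same point of $\mathcal O$ modulo $\mfp$. Away from $\Sigma_1$, the fibre of $\mathcal O$ over $(a,b)$ is an open subset of the affine space of all $(v,v',w,w')$, and it has a point over every residue field.

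We apply Lemma~\ref{lem:approx} a second time, now using Proposition~\ref{prop:codim2}. It gives unimodular pairs $v,v'$ and $w,w'$ over $R$ such that $Y$ has entries in $R$ and $(a,b,Y)$ is good modulo every maximal ideal. By Lemma~\ref{lem:similar} we may assume that $A_{12}=L_{a,b}Y$. Proposition~\ref{prop:criterion} now shows that $A$ is a value of $f$.

Finally let $f$ be a Lie polynomial. We use induction on $d$, taking $N(d)$ to be increasing. The case $d=1$ is trivial. For $d\geq2$ we have $\Tr A=0$, and by Lemma~\ref{lem:lie} we may assume that $f=[u,g]$. By \cite{St2}, every trace zero matrix of size at least three over a principal ideal ring is a commutator of two trace zero matrices. So $A=[X_1,X_2]$ with $\Tr X_1=\Tr X_2=0$. Since $A$ is non-zero modulo every maximal ideal, $X_1$ and $X_2$ are nowhere scalar. By induction they are values of $u$ and $g$, respectively.
\end{proof}

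\begin{cor}
Let $R$, $f$ and $n$ be as in Theorem~\ref{thm:main}.
\begin{enumerate}
\item Every admissible matrix is a sum of two values of $f$.
\item A matrix of trace zero is a value of $f$, unless it is a multiple of a matrix which is congruent to a non-zero scalar modulo a maximal ideal containing $n$.
\item If $n$ is a unit in $R$ and $\tau=0$, then $f(\M_n(R))=\mathfrak{sl}_n(R)$. The condition $\tau=0$ holds for Lie polynomials of degree at least two and for standard polynomials of even degree.
\end{enumerate}
\end{cor}
\begin{proof}
For (1), write $A=A'+A''$, where $A'$ has trace zero, the $(1,2)$ entry of $A'$ is $1$, and the $(2,1)$ entry of $A''$ is $1$. For (2), we may assume that $A\neq0$, and divide $A$ by the greatest common divisor of its entries. If the result is scalar modulo $\mfp$, then the scalar is non-zero, and taking traces gives $n\in\mfp$. Part (3) follows from (2).
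\end{proof}

\section{Further directions}\label{sec:further}

Matrices which are scalar modulo a prime cannot in general be included, even if their trace is zero. Let $n\equiv2\pmod4$, and let $A$ be diagonal with $n/2$ entries equal to $1$ and $n/2$ entries equal to $-1$. Suppose that $A=XY+YX$ over $\Z$, or over $\Z_{(2)}$. Then $\Tr(XY)=0$. On the other hand $C=[X,Y]$ is congruent to $1$ modulo $2$, so
\[
2\Tr(XYC)=\Tr(C^2)\equiv n\pmod 4 .
\]
Thus $\Tr(XYC)$ is odd, and therefore so is $\Tr(XY)$, a contradiction. By Theorem~\ref{thm:semilocal} the matrix $A$ is a sum of two values over $\Z_{(2)}$ when $n$ is large. So the image of $x_1x_2+x_2x_1$ need not be a module, however large $n$ is, and the hypothesis on $A$ cannot be dropped from that theorem. The obstruction comes from the trace, and we know of no similar one when $\tau=0$.

\begin{problem*}
Let $f$ have coprime coefficients and $\tau=0$. Is $f(\M_n(\Z))=\mathfrak{sl}_n(\Z)$ for all large $n$?
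\end{problem*}

Non-degeneracy is used only in Section~\ref{sec:codim}, where it is really needed. For the commutator, the surjectivity of $\Lambda$ requires $v$ to be a cyclic vector for $a$, and this fails in codimension one. The finiteness of the residue fields is used in an essential way only to solve the quadratic equations in Proposition~\ref{prop:criterion}.

\begin{problem*}
Does Theorem~\ref{thm:main} hold for every multilinear polynomial with coprime coefficients, and over every PID or Dedekind domain? Can $N(d)$ be taken linear in $d$?
\end{problem*}

\end{document}
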